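\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{problem}{Problem}
\newtheorem{claim}{Claim}
\newenvironment{reminder}[1]{\medskip\noindent{\bf Reminder of #1 }\em}{\smallskip}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\rk}{\mathrm{rk}}

\title{Online Vector-Matrix-Vector Multiplication with Bounded Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Boolean \emph{vector-matrix-vector} problem, an $n\times n$ matrix $M$ is fixed and each query $(u,v)$ asks for the bit $u^TMv$. Most lower bounds based on the Online Matrix-Vector (OMV) conjecture start from this problem. The cell probe data structure of Larsen and Williams [SODA'17] stores $r\ge n$ bits next to $M$ and answers a query with $O(n^3/r)$ probes to $M$. The best known lower bound for such data structures, due to Chakraborty, Kamma and Larsen [STOC'18], is $\Omega(n^2/r+n/\log n)$.

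We close this gap: $\Omega(n^3/r)$ probes are necessary for all $n\le r\le\gamma n^2$, where $\gamma>0$ is a constant. The bound allows randomization, amortization, and access to adjacency lists.

We also extend the upper bound to every problem that has decision trees seeing few ones. The two results determine, up to logarithmic factors, the effect of memory on dynamic reachability, distances and bipartite matching: with $r$ bits, the optimal costs are $n^2/r$ probes per update and $n^3/r$ per query. For $r=O(n)$ this proves unconditionally the lower bounds that the OMV conjecture predicts. For $r\approx n^{3/2}$ it gives cell probe data structures with $\tilde O(\sqrt n)$ update time and $\tilde O(n^{3/2})$ query time. Our lower bounds do not cover data structures that recode their input.
\end{abstract}

\section{Introduction}

This paper is about the following problem over the Boolean semiring.

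\begin{problem}[Online Vector-Matrix-Vector Multiplication]
A matrix $M\in\{0,1\}^{n\times n}$ is given in advance. Pairs $u,v\in\{0,1\}^n$ then arrive one by one, and the bit $u^TMv$ must be reported before the next pair arrives.
\end{problem}

The OMV conjecture of Henzinger \emph{et al.}~\cite{HKNS15} says that $n$ online products $Mv$ cannot be computed in $O(n^{3-\eps})$ time for any $\eps>0$. They show that it implies a cost of $n^{2-o(1)}$ per query for the one-bit problem above, and from that problem they derive lower bounds for many dynamic graph problems. The recent refutations of the 3SUM and APSP hypotheses, and of some hinted variants of OMV~\cite{AV26}, are a reason to ask how much of this theory can be proved outright.

Larsen and Williams~\cite{LW17} showed that not all of it can be proved by counting memory accesses. They store $O(n^{3/2})$ bits next to $M$ and compute $u^TMv$ by reading only $O(n^{3/2})$ entries of $M$. Changing one threshold in their construction gives $O(n^3/r)$ probes with $r$ bits. Data structures of this kind, which leave the input as it is and add $r$ bits of their own, are called \emph{systematic} (see~\cite{GM07}, and~\cite{GHLPY26} for recent lower bound methods).

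Chakraborty, Kamma and Larsen~\cite{CKL18} proved that $\tilde\Theta(n^3/r)$ is the systematic complexity of the full Boolean product $Mv$. They also proved an $\tilde\Omega(n^3/r)$ lower bound for $u^TMv$ over $\mathbb F_2$. For Boolean $u^TMv$, they obtain only $\Omega(n^2/r)$ and $\Omega(n/\log n)$, and they point out that the reduction of~\cite{HKNS15} does not give more. These bounds are no larger than the length of a query. So it was consistent with known results that $O(n)$ extra bits allow every query to be answered with $O(n)$ probes.

\subsection{Our Results}

A data structure \emph{with $r$ bits of memory} has read-only access to its input and keeps an $r$-bit string between operations. Preprocessing, computation, and access to this string are free. We count only probes to the input. A probe returns either one entry of the matrix, or the position of the $i$th one in a chosen row or column, so the input is available both as an adjacency matrix and as sorted adjacency lists. Section~\ref{sec:lower} gives the remaining conventions.

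\paragraph{An optimal lower bound.} Our main theorem shows that the tradeoff of Larsen and Williams cannot be improved by more than a constant factor.

\begin{theorem}\label{thm:main}
There is a constant $\gamma>0$ such that the following holds for all large $n$, all $n\le m\le n^2$, and all $1\le r\le\gamma m$. Every randomized data structure with $r$ bits of memory that computes $u^TMv$, for $n\times n$ Boolean matrices $M$ with at most $m$ ones, makes
\[
\Omega\big(m\cdot\min\{1,\,n/r\}\big)
\]
amortized probes per query. For general matrices and $r\le\gamma n^2$, the optimal number of probes is $\Theta(\min\{n^2,\,n^3/r\})$.
\end{theorem}

Thus, with $O(n)$ bits of memory, nothing beats reading the whole input by more than a constant factor, at any density in this range. The theorem also shows that the single bit $u^TMv$ is essentially as hard as the whole vector $Mv$. It implies the lower bound of~\cite{CKL18} for $Mv$ and extends it to constant error, amortized cost and adjacency lists. If a probe may return $w$ entries at once, all our lower bounds drop by a factor of at most $w$.

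Several of the query problems considered in~\cite{LW17} are settled along with it.

\begin{corollary}\label{cor:static}
There is a constant $\gamma'>0$ such that, with $1\le r\le\gamma' n^2$ bits of memory, each of the following takes $\Theta(\min\{n^2,n^3/r\})$ probes per query: testing whether a vertex set is independent in an $n$-vertex graph, testing whether it is a vertex cover, and evaluating an $n$-variable 2-CNF formula on an assignment.
\end{corollary}

Section~\ref{sec:apps} also gives the tight bound for the higher-dimensional problem of Jin and Xu~\cite{JX22}.

\paragraph{A general cell probe data structure.} Our second theorem identifies the property of $u^TMv$ that makes memory useful: the naive algorithm may read many zeros, but it stops at the first one.

\begin{theorem}\label{thm:upper}
Consider a problem with inputs in $\{0,1\}^N$ and queries in $\{0,1\}^\ell$, where $N\ge 2$. Suppose that every query has a deterministic decision tree which, on every input, reads at most $s\ge1$ distinct positions holding a one. Let $\lambda=\ell+s\log N$, and let $r$ be at least a sufficiently large constant times $\lambda$. There are deterministic data structures with $r$ bits of memory that achieve:
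\begin{enumerate}
\item[(a)] $O(N\lambda/r)$ probes per query in the worst case, if the input is fixed;
\item[(b)] $O(N\lambda/r)$ amortized probes per query and $O((N\log N)/r)$ amortized probes per update, if single input bits can be updated.
\end{enumerate}
\end{theorem}

\paragraph{Dynamic graph problems.} In a dynamic problem, the read-only input is the current graph, and the data structure is told of each update. We consider five problems on $n$-vertex graphs. Four are under edge insertions and deletions: directed reachability between two fixed vertices, undirected distance between two fixed vertices, detecting a triangle through a fixed vertex, and the size of a maximum bipartite matching. The fifth is connectivity between two fixed vertices when vertices are switched on and off.

\begin{theorem}\label{thm:dynamic}
There is a constant $\gamma'>0$ such that, for each of these five problems and all $n\le r\le\gamma' n^2$:
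\begin{enumerate}
\item[(a)] every randomized data structure with $r$ bits of memory makes $\Omega(n^2/r)$ amortized probes per update or $\Omega(n^3/r)$ amortized probes per query;
\item[(b)] a deterministic data structure with $r$ bits of memory makes $\tilde O(n^2/r)$ amortized probes per update and $\tilde O(n^3/r)$ amortized probes per query.
\end{enumerate}
In the ordinary cell probe model, where all memory accesses are counted and words have $\Omega(\log n)$ bits, each problem has amortized update time $\tilde O(\sqrt n)$ and amortized query time $\tilde O(n^{3/2})$.
\end{theorem}

For these problems, the OMV conjecture rules out update time $n^{1-\eps}$ together with query time $n^{2-\eps}$~\cite{HKNS15}. Part~(a) proves this for all algorithms with $n^{1+o(1)}$ bits of working memory. The last sentence of the theorem shows that it is false in the cell probe model. That does not follow from the data structures for $Mv$ in~\cite{LW17,CKL18} by the obvious simulation, since one graph search may need $\Omega(n)$ products.

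\paragraph{What we do not prove.} These results fall short of the two main questions raised by~\cite{LW17}. They do not decide the OMV conjecture, because our upper bounds ignore computation. They also do not determine the cell probe complexity of OMV with polynomial space, because our lower bounds do not allow the input to be recoded. A polynomially superlinear lower bound in that setting is beyond known techniques~\cite{CKL18}.

\subsection{Intuition}

Split the rows of $M$ into $k\approx r/n$ blocks of $h=n/k$ rows each. Call the intersection of a block and a column a \emph{segment}. In our hard matrices, every segment has one random \emph{special cell}, which may be zero or one, and its other cells are zero. The matrices used for $Mv$ in~\cite{CKL18} are similar. A query selects one block and a set of columns. It asks whether two subsets of $[n]$ are disjoint, one held by the matrix and the other by the query.

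The encoding argument of~\cite{CKL18} recovers much of $M$ from the $n$-bit answers to $k$ queries. Our answers contain only $k$ bits, and on the hard distribution they are all zero. We use the hardness of set disjointness instead. The proof has three steps.
\begin{enumerate}
\item An algorithm that makes far fewer than $nh$ probes per query finds only a small fraction of the special cells in $k$ queries. A union bound over all memory contents shows that the memory does not change this.
\item Suppose the positions of the special cells are known to us, though not to the algorithm. We summarize an execution by its initial memory, the \emph{set} of special cells it finds, their values, and its answers. This summary has entropy at most $\eps kn$. Recording the order of the finds would cost a logarithmic factor, so we do not record it.
\item The summary is not the transcript of a communication protocol, but its distribution has the same product structure. The information complexity argument of Bar-Yossef \emph{et al.}~\cite{BJKS04} needs nothing more, and shows that the entropy is $\Omega(kn)$. The use of such ``pseudotranscripts'' appears in~\cite{PP16}.
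\end{enumerate}

The upper bound rests on one observation. An execution that reads many zeros and few ones has a short description, from which all its zeros can be recovered by replaying it. We therefore store the expensive executions. This generalizes the list of all-zero submatrices in~\cite{LW17}. A related idea underlies the disjointness protocol of~\cite{CEEP12}, and the number of unexpected answers seen by a decision tree has a similar role in quantum query algorithms~\cite{LL16}.

\section{Tight Bounds for Bounded Memory}\label{sec:lower}

We first complete the model. A data structure has free access to an unbounded random string $\omega$. Its memory is initialized to an arbitrary function of the input and $\omega$. Given an operation, the memory content and $\omega$, it runs a finite decision tree on the input, whose leaf specifies the answer and the new memory content. For every input and every fixed sequence of operations, each answer must be correct with probability at least $2/3$.

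The amortized cost is at most $t$ if every sequence of $q$ queries takes at most $tq+C$ probes in expectation, where $C$ may depend on the input size but not on $q$. Amortized update and query costs are defined in the same way. Logarithms are to base two.

\begin{reminder}{Theorem~\ref{thm:main}}
For large $n$, $n\le m\le n^2$ and $1\le r\le\gamma m$, every randomized data structure with $r$ bits of memory for $u^TMv$ on matrices with at most $m$ ones makes $\Omega(m\cdot\min\{1,n/r\})$ amortized probes per query. For general matrices, the optimum is $\Theta(\min\{n^2,n^3/r\})$.
\end{reminder}

All our lower bounds come from the following \emph{segment problem}. The input is a $k\times\ell\times h$ Boolean array $X$, and a probe reads one cell. A query is a pair $(b,v)$ with $b\in[k]$ and $v\in\{0,1\}^\ell$. It asks whether $X[b,j,i]=1$ for some $i\in[h]$ and some $j$ with $v_j=1$.

\begin{lemma}\label{lem:segments}
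Let $k,h\ge1$, $\ell\ge1000$ and $r\le10^{-4}k\ell$. Every data structure for the segment problem with $r$ bits of memory has amortized cost at least $10^{-7}\ell h$.
\end{lemma}

We use three standard facts about the Hellinger distance, defined by $\Delta(P,Q)^2=1-\sum_\pi\sqrt{P(\pi)Q(\pi)}$; see~\cite{BJKS04}.
\begin{itemize}
\item $\Delta$ is a metric.
\item The total variation distance satisfies $\TV(P,Q)\le\sqrt2\,\Delta(P,Q)$.
\item If $B$ is a uniform bit and $Y$ is drawn from $P_B$, then $I(B;Y)\ge\Delta(P_0,P_1)^2$.
\end{itemize}

\paragraph{The hard distribution.} Let $N=k\ell$. A \emph{segment} is a pair $e=(b,j)\in[k]\times[\ell]$, and its cells are $(e,1),\dots,(e,h)$. For $x\in\{0,1\}^N$ and $p\in[h]^N$, let $X(x,p)$ be the array with $x_e$ in the \emph{special cell} $(e,p_e)$ of each segment, and zeros elsewhere. For $y\in\{0,1\}^N$, the \emph{round} $y$ is the sequence of $k$ queries whose $b$th member is $\big(b,(y_{(b,j)})_{j\in[\ell]}\big)$. The correct answer to that query is $\bigvee_j\big(x_{(b,j)}\wedge y_{(b,j)}\big)$.

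Independently for each segment $e$, draw a uniform bit $d_e$. If $d_e=0$, let $x_e$ be a uniform bit and set $y_e=0$. If $d_e=1$, set $x_e=0$ and let $y_e$ be a uniform bit. Draw $p$ uniformly, independently of everything else. Run the data structure on $X(x,p)$ with a sequence of rounds, each drawn independently from the conditional distribution of $y$ given $x$.

We will show that \emph{every} round takes at least $10^{-7}Nh$ probes in expectation. A round has $k$ queries and the sequence can be arbitrarily long, so this proves Lemma~\ref{lem:segments}.

Fix a round, and from now on let $y$ and $d$ refer to it. Let $A$ be the memory content when the round begins, and put $R=(p,\omega)$. Given $x$ and $R$, the string $A$ depends only on the earlier rounds, so it is independent of $(y,d)$. Its conditional distribution given $(x,R)$ is defined for every $x\in\{0,1\}^N$. We can therefore also run the round on pairs $(x,y)$ outside the support of our distribution. For each such pair and each $p$, every answer is still correct with probability at least $2/3$.

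A segment is \emph{opened} if its special cell is probed during the round. Let $P$ be the set of opened segments, $T$ the number of probes, and $Z\in\{0,1\}^k$ the vector of answers. The \emph{summary} of the round is
\[
\Pi=(A,\;P,\;x_P,\;Z).
\]

\paragraph{Few segments are opened.}

\begin{claim}\label{clm:opened}
For every $\theta\in(0,1)$, we have $\E|P|\le r+2\theta N+\E[T]/(\theta h)$.
\end{claim}

\begin{proof}
Fix $x$, $y$ and $\omega$; then $p$ is still uniform. For any string $a\in\{0,1\}^r$, run the round on $X(x,p)$ starting from memory $a$, and afterwards probe all remaining cells in a fixed order. List the cells of segment $e$ in the order in which they are first probed, and let $\rk^a_e\in[h]$ be the position of the special cell in this list.

The vector $\rk^a$ determines $p$. Indeed, we can replay the execution: the $\rk^a_e$th new cell probed in segment $e$ is its special cell and contains $x_e$, and every other cell contains zero. Hence $p\mapsto\rk^a$ is a bijection of $[h]^N$. For each fixed $a$, the ranks are therefore independent and uniform in $[h]$.

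Let $B_a$ be the number of segments with $\rk^a_e\le\theta h$. Then $\E[2^{B_a}]\le(1+\theta)^N\le2^{2\theta N}$. By Jensen's inequality,
\[
\E\Big[\max_aB_a\Big]\le\log\sum_a\E\big[2^{B_a}\big]\le r+2\theta N .
\]
In the actual execution, every opened segment is either counted by $B_A$ or receives more than $\theta h$ probes during the round. So $|P|\le\max_aB_a+T/(\theta h)$, and we take expectations.
\end{proof}

\paragraph{The summary has a product distribution.}

\begin{claim}\label{clm:product}
For each value of $R$ and each possible summary $\pi$, there are nonnegative functions $f_\pi,g_\pi$ such that $\Pr[\Pi=\pi\mid x,y,R]=f_\pi(x)\,g_\pi(y)$ for all $x,y\in\{0,1\}^N$.
\end{claim}

\begin{proof}
Write $\pi=(a,S,\xi,z)$. Let $x^\pi$ equal $\xi$ on $S$ and zero elsewhere. Suppose that $x_S=\xi$. Then $X(x,p)$ and $X(x^\pi,p)$ differ only in special cells of segments outside $S$. Run the round $y$ on both arrays, starting from memory $a$. The two executions agree until one of these cells is probed. Thus, if either execution opens exactly the segments in $S$, the two are identical.

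We may therefore take $f_\pi(x)=\Pr[A=a\mid x,R]\cdot\mathbf 1[x_S=\xi]$, and let $g_\pi(y)$ be $1$ if the execution on $X(x^\pi,p)$ opens exactly $S$ and answers $z$, and $0$ otherwise.
\end{proof}

\paragraph{The summary has large entropy.} The next proof is the argument of~\cite{BJKS04}, applied to all $k$ blocks at once.

\begin{claim}\label{clm:entropy}
$H(\Pi\mid R)\ge N/72$.
\end{claim}

\begin{proof}
Given $(d,R)$, the pairs $(x_e,y_e)$ are independent. Hence
\[
H(\Pi\mid R)\;\ge\;I(\Pi;x,y\mid d,R)\;\ge\;\sum_eI(\Pi;x_e,y_e\mid d,R).
\]
We show that each term is at least $1/72$. Fix $e=(b,j)$, and condition on a value $\kappa$ of $(R,d_{-e})$. For bits $\alpha,\beta$, let $\Pi_{\alpha\beta}$ be the distribution of the summary when $(x_e,y_e)=(\alpha,\beta)$ and the other coordinates are drawn according to $d_{-e}$.

Given $d_{-e}$, the vectors $x_{-e}$ and $y_{-e}$ are independent. By Claim~\ref{clm:product}, $\Pi_{\alpha\beta}(\pi)$ is a function of $(\alpha,\pi)$ times a function of $(\beta,\pi)$. Thus $\Pi_{00}(\pi)\Pi_{11}(\pi)=\Pi_{10}(\pi)\Pi_{01}(\pi)$ for all $\pi$, and so $\Delta(\Pi_{00},\Pi_{11})=\Delta(\Pi_{10},\Pi_{01})$. Averaging over the two values of $d_e$ and using the three facts above,
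\begin{align*}
I(\Pi;x_e,y_e\mid d_e,\kappa)
&\ge\tfrac12\big(\Delta(\Pi_{00},\Pi_{10})^2+\Delta(\Pi_{00},\Pi_{01})^2\big)\\
&\ge\tfrac14\,\Delta(\Pi_{10},\Pi_{01})^2
=\tfrac14\,\Delta(\Pi_{00},\Pi_{11})^2
\ge\tfrac18\,\TV(\Pi_{00},\Pi_{11})^2 .
\end{align*}

No coordinate other than $e$ has a one in both $x$ and $y$. So the correct answer to the $b$th query is $0$ under $\Pi_{00}$ and $1$ under $\Pi_{11}$. The summary contains the answer $Z_b$, which gives
\[
\E_\kappa\,\TV(\Pi_{00},\Pi_{11})\;\ge\;\E_\kappa\big[\Pi_{11}(Z_b=1)-\Pi_{00}(Z_b=1)\big]\;\ge\;\tfrac23-\tfrac13=\tfrac13 .
\]
By convexity of the square, the term for $e$ is at least $\frac18\cdot\frac19=\frac1{72}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:segments}]
Let $\sigma=\E|P|/N$, and let $H_2$ be the binary entropy function. Subadditivity and concavity give $H(P)\le NH_2(\sigma)$. Also $H(x_P\mid P)\le\sigma N$, $H(A)\le r\le10^{-4}N$, and $H(Z)\le k\le10^{-3}N$. Claim~\ref{clm:entropy} now implies
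\[
H_2(\sigma)+\sigma\;\ge\;\tfrac1{72}-10^{-4}-10^{-3}\;>\;0.0127 .
\]
The left side is increasing on $[0,\frac12]$ and is less than $0.0125$ at $\sigma=10^{-3}$. So $\sigma>10^{-3}$. Claim~\ref{clm:opened} with $\theta=2\cdot10^{-4}$ then yields
\[
\E[T]\;\ge\;\theta h\,\big(10^{-3}-10^{-4}-4\cdot10^{-4}\big)N\;=\;10^{-7}Nh. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\gamma=10^{-5}$, and set
\[
\ell=\lfloor n/2\rfloor,\qquad a=\min\{\ell,\lfloor m/(2\ell)\rfloor\},\qquad k=\lceil10^4r/\ell\rceil,\qquad h=\lfloor a/k\rfloor .
\]
We have $a\ell\ge m/9$, so $r\le\gamma m$ implies $k\le a$. Hence $h\ge a/(2k)$.

View an input of the segment problem as a $kh\times\ell$ matrix $X$ whose rows form $k$ blocks of $h$ rows. Build a matrix $M$ with rows $(i,\alpha)$ and columns $(j,\beta)$, for bits $\alpha$ and $\beta$, ordered lexicographically:
\[
M[(i,\alpha),(j,\beta)]=X[i,j]\oplus\alpha\oplus\beta .
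\]
Pad $M$ with zeros to size $n\times n$. It has $2kh\ell\le m$ ones.

Each $2\times2$ block of the unpadded matrix has exactly one $1$ in each row and each column. The $c$th one of a row or column therefore lies in its $c$th block, and its position is determined by a single entry of $X$. So every probe to $M$, of either kind, is simulated by at most one probe to $X$.

A query $(b,v)$ of the segment problem is answered by selecting the rows $(i,0)$ with $i$ in block $b$, and the columns $(j,0)$ with $v_j=1$. By Lemma~\ref{lem:segments}, the amortized cost is at least
\[
10^{-7}\ell h=\Omega(m/k)=\Omega(m\cdot\min\{1,n/r\}).
\]

The matching upper bound for general matrices is the data structure of~\cite{LW17}. It is also Theorem~\ref{thm:upper}(a) with $N=n^2$, $s=1$ and queries of length $2n$. For $r=O(n)$, simply read the whole matrix.
\end{proof}

\subsection{Applications}\label{sec:apps}

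\paragraph{Independent sets and 2-CNF formulas.} We take a 2-CNF formula to be given by its matrix of clauses, indexed by pairs of literals.

\begin{proof}[Proof of Corollary~\ref{cor:static}]
Let $G$ be the bipartite graph of a matrix $M$ of order $\lfloor n/2\rfloor$. The vertices selected by $u$ and $v$ are independent in $G$ exactly when $u^TMv=0$, and a set is a vertex cover exactly when its complement is independent. The same condition is expressed by the formula with a clause $(\neg a_i\vee\neg b_j)$ for each one $M[i,j]$. So the lower bounds follow from Theorem~\ref{thm:main}. Conversely, each of the three queries is a single vector-matrix-vector query to the adjacency or clause matrix.
\end{proof}

\paragraph{Higher dimensions.} In the $d$-dimensional problem of~\cite{JX22}, the input is a Boolean array indexed by $[n]^d$. A query gives $U_1,\dots,U_d\subseteq[n]$ and asks whether the box $U_1\times\dots\times U_d$ contains a one. Here a probe reads one entry.

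\begin{corollary}
For each fixed $d\ge2$ there is $\gamma_d>0$ such that, with $1\le r\le\gamma_dn^d$ bits of memory, the optimal number of probes per query is $\Theta(\min\{n^d,n^{d+1}/r\})$.
\end{corollary}

\begin{proof}
For the lower bound, we may round $n$ down to a power of two. Let $k$ be the least power of two that is at least $\max\{1,10^4r/n\}$. For small $\gamma_d$ we have $k\le n^{d-1}$. Repeated halving splits $[n]^{d-1}$ into $k$ boxes of volume $h=n^{d-1}/k$. Using these boxes as blocks and the last coordinate as the column index, we obtain the segment problem with $\ell=n$. Apply Lemma~\ref{lem:segments}. The upper bound is Theorem~\ref{thm:upper}(a) with $N=n^d$, $s=1$ and queries of length $dn$, or reading the whole array if $r=O(n)$.
\end{proof}

\paragraph{Dynamic graph problems.} The reductions below are standard~\cite{HKNS15}. We recall them to check that they preserve the memory bound.

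\begin{proof}[Proof of Theorem~\ref{thm:dynamic}(a)]
Let $M$ have order $\lfloor(n-2)/4\rfloor$. Start from its bipartite graph, with row vertices $L$ and column vertices $K$, and add two vertices $a$ and $z$. A query selects $U\subseteq L$ and $V\subseteq K$. In each case below, the stated condition holds exactly when $M$ has a one in $U\times V$.
\begin{itemize}
\item \emph{Reachability.} Direct the edges from $L$ to $K$, and insert edges from $a$ to $U$ and from $V$ to $z$. The condition is that $a$ reaches $z$.
\item \emph{Distance.} Use the same graph without directions. The condition is that $a$ and $z$ are at distance $3$.
\item \emph{Triangle.} Join $a$ to $U\cup V$. The condition is that $a$ is in a triangle.
\item \emph{Switching vertices.} Join $a$ to all of $L$ and $z$ to all of $K$ in advance, and switch on only $a$, $z$, $U$ and $V$. The condition is that $a$ and $z$ are connected.
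\item \emph{Matching.} Give each $q\in L\cup K$ a new neighbor $q'$ in advance. Join $a$ to $q'$ for all $q\in U$, and $z$ to $q'$ for all $q\in V$. This graph is bipartite, and the condition is that it has a perfect matching. To see this, suppose $a$ is matched to $i'$ and $z$ to $j'$. Every other vertex $q'$ must then be matched to $q$, which leaves only $i\in U$ and $j\in V$.
\end{itemize}
After the query, undo the updates. One vector-matrix-vector query thus becomes $O(n)$ updates and one dynamic query, and only the $r$ bits of the dynamic data structure are kept afterwards. Number the vertices so that $L$ and $K$ are intervals. Then, since $U$ and $V$ are known, each probe to the current graph takes at most one probe to $M$.

If $t_u$ and $t_q$ are the amortized update and query costs, Theorem~\ref{thm:main} gives $O(n)\cdot t_u+t_q=\Omega(n^3/r)$.
\end{proof}

\subsection{Dynamic Problems in the Cell Probe Model}

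We now prove the upper bounds. They only probe single entries.

\begin{reminder}{Theorem~\ref{thm:upper}}
Suppose that inputs have $N$ bits, queries have $\ell$ bits, and every query has a decision tree that reads at most $s$ ones. Let $\lambda=\ell+s\log N$, and let $r$ be at least a large constant times $\lambda$. With $r$ bits of memory, queries take $O(N\lambda/r)$ probes. This bound is worst case for a fixed input. Under updates it is amortized, and an update takes $O((N\log N)/r)$ amortized probes.
\end{reminder}

\paragraph{The log.} The memory holds a list of records of two kinds.
\begin{itemize}
\item An \emph{update record} contains a position and its new value.
\item A \emph{query record} contains a query and at most $s$ positions.
\end{itemize}
Including tags and an end marker, these take at most $C\log N$ and $C\lambda$ bits respectively, for a constant $C$. Set $t=2CN\lambda/r$.

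The log defines a set of \emph{known} positions, together with their values. To compute it, start from the empty set and process the records in order. An update record makes its position known, with the recorded value. For a query record, run the decision tree of the query. When the tree reads a known position, give it the known value. When it reads any other position, give it a one if the position is listed in the record and a zero otherwise, and make the position known with that value.

We maintain the invariant that all known values agree with the current input.

\paragraph{Query answering.} Compute the known positions from the log. Run the decision tree of the query, probing a position only if it is unknown and has not yet been probed during this query. By the invariant, the answer is correct.

If more than $t$ probes were made, call the query \emph{expensive}, and append a record containing the query and the probed positions that held a one. Replaying this record reproduces the execution exactly. So all the probed positions become known, with their correct values.

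\paragraph{Updates.} For each update, append an update record. This preserves the invariant, and no position stops being known. After every $\lfloor r/(2C\log N)\rfloor$ updates, erase the log. The time between two erasures is an \emph{epoch}.

\paragraph{Analysis.} Within an epoch, the expensive queries probe disjoint sets of positions. They therefore make at most $N$ probes in total, and there are fewer than $N/t$ of them. Their records take at most $C\lambda N/t=r/2$ bits, and the update records take at most $r/2$ more.

Charge the expensive queries of each completed epoch to its updates, at $O((N\log N)/r)$ probes per update. The last epoch contributes an additive term of at most $N$. Every other query makes at most $t$ probes. This proves part~(b).

For part~(a), during preprocessing we run expensive queries for as long as one exists. This stops after fewer than $N/t$ steps. With the resulting log, every query makes at most $t$ probes, so the log never changes again. \qed

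\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:dynamic}]
The input is the adjacency matrix, together with the on/off bits of the vertices where needed, so $N=O(n^2)$. It suffices to give decision trees that read $\tilde O(n)$ ones. Then $\lambda=\tilde O(n)$, and part~(b) follows from Theorem~\ref{thm:upper}(b). If $r$ is too small for that theorem to apply, we read the whole input on each query, which is within the stated bound.

For reachability and distance, run breadth-first search, reading an entry only if it leads to an undiscovered vertex. Each one discovers a vertex, so at most $n$ ones are read. With switched vertices, first read the $n$ on/off bits. For a triangle through $a$, read the row of $a$, and then read pairs of its neighbors until an edge is found.

For bipartite matching, we use the cutting plane method of Blikstad \emph{et al.}~\cite{BBEMN22}. To decide whether the maximum matching has size at most an integer $F\ge0$, keep a set $E'$ of edges, initially empty, and let
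\[
Q=\Big\{y\in[0,2]^n\;:\;y_i+y_j\ge1\text{ for all }ij\in E',\ \ \textstyle\sum_iy_i\le F+\frac12\Big\}.
\]
If $E'$ contains a matching of size $F+1$, answer no. Otherwise, by K\H{o}nig's theorem, $E'$ has a vertex cover of size at most $F$, so $Q$ contains a cube of side $1/(2n)$.

Let $c$ be the centroid of $Q$. Read the pairs $ij$ with $c_i+c_j<1$ until an edge is found. If there is none, then $c$ is a fractional vertex cover of weight at most $F+\frac12$, and the answer is yes. Otherwise, add the edge to $E'$ and repeat. The new polytope lies in a halfspace whose boundary passes through $c$. By Gr\"unbaum's theorem~\cite{Gru60}, such a halfspace contains at most a $1-1/e$ fraction of the volume of $Q$.

The volume starts at no more than $2^n$, and it is at least $(2n)^{-n}$ while the process continues. So $O(n\log n)$ edges are found. A binary search over $F$ reads $O(n\log^2n)$ ones in total.

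Finally, consider the ordinary cell probe model. Store the input and the log in memory, along with the length of the log and the number of updates in the current epoch. An update then accesses $O(1)$ cells. A query accesses $O(r)$ cells of the log, in addition to its probes to the input. Taking $r=n^{3/2}$ gives amortized update time $\tilde O(\sqrt n)$ and amortized query time $\tilde O(n^{3/2})$.
\end{proof}

\paragraph{Discussion.} Free computation is used mainly to replay the log and to skip known positions. In the word-RAM algorithm of~\cite{LW17}, the corresponding step is listing orthogonal vectors. For $u^TMv$, Theorem~\ref{thm:main} shows that a faster implementation of this step, or any other choice of what to store beside $M$, cannot bring the sum of the extra bits and the probes below $\Omega(n^{3/2})$.

\section{Conclusion}

When the input is kept in its original form, the cost of Boolean vector-matrix-vector multiplication is now known up to a constant factor, for every amount of memory up to $\gamma n^2$. The same tradeoff governs the basic dynamic graph problems that inherit their hardness from it. The lower bounds predicted by the OMV conjecture hold with linear memory, and in terms of probes they weaken in proportion to any additional memory.

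Two smaller gaps remain. If a probe returns a word of $w$ entries, the answer lies between $n^3/(rw)$ and $n^3/r$. For matrices with $m\ll n^2$ ones, we do not know whether the lower bound $mn/r$ can be attained, because adjacency lists give no evident way to skip the edges that are irrelevant to a query.

The main open question concerns data structures that may recode the matrix. Our hard instances are easy for them, since all the relevant information fits in $kn$ bits, of which a query needs only $n$. We do not know whether polynomial space allows $n^{3/2-\eps}$ probes per query, or even $n^{1+o(1)}$.

\end{document}
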